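\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rc}{\check{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Inhomogeneous Einstein manifolds with regular quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 32Q20, 32A36, 53C30}
\keywords{K\"ahler--Einstein metrics, regular quantization, curvature invariants}

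\begin{abstract}
We construct complete K\"ahler--Einstein metrics that admit a regular quantization and are not locally homogeneous. They exist in every complex dimension $n\geq4$ and give a negative answer to the question whether regular K\"ahler--Einstein metrics are homogeneous. Their $\eps$-function is that of a symmetric domain, and they form families with arbitrarily many parameters. A real version of the construction yields complete inhomogeneous Einstein metrics with curvature tensor of constant length in every dimension at least $7$, and with all scalar curvature invariants of weight at most $6$ constant in every dimension at least $12$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\noindent
In the 1970s Berezin proposed to quantize a K\"ahler manifold by means of weighted spaces of holomorphic functions \cite{Ber74}. His method requires a certain function, later studied by Rawnsley \cite{Raw77}, to be constant. Let $M$ be a complex $n$-manifold with K\"ahler form $\omega=\frac{i}{2\pi}\partial\bar\partial\Phi$. For $m>0$ this \emph{$\eps$-function} is
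\[
\eps_m(p)=e^{-m\Phi(p)}\sup\left\{|f(p)|^2\ \Big|\ f\text{ holomorphic},\ \int_M|f|^2e^{-m\Phi}\,\frac{\omega^n}{n!}\leq1\right\}.
\]
In the absence of a global potential one uses sections of the $m$-th power of a Hermitian line bundle. The metric is called \emph{regular} if $\eps_m$ is a positive constant for all large $m$ (see \cite{CGR90,CZ24}; some authors require this for all integers $m\geq1$). Regularity is a very restrictive condition. The coefficients of the asymptotic expansion
\[
\eps_m\sim m^n+a_1m^{n-1}+a_2m^{n-2}+\ldots
\]
are curvature invariants \cite{Lu00,Eng00}, and all of them have to be constant.

The standard examples are homogeneous: flag manifolds, $\C^n$ and homogeneous bounded domains (see \cite{CGR90,LM12}). Complete inhomogeneous examples were found by Bi, Feng and Tu \cite{BFT16} and by Cannas Aghedu and Loi, who proved that the scalar-flat Burns--Simanca metric is regular \cite{CL18}; see also \cite{Fen19}. These results do not cover Einstein metrics, and Cristofori and Zedda \cite{CZ24} record the following question as open:
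\begin{center}
\emph{Is a regular K\"ahler--Einstein metric homogeneous?}
\end{center}

There is a Riemannian question behind it. On a K\"ahler--Einstein manifold, $a_2$ is constant if and only if the curvature tensor $R$ has constant length. A Riemannian manifold all of whose scalar curvature invariants are constant is locally homogeneous \cite{PTV96}. For an Einstein metric the first invariant that may vary is $|R|^2$, and one can ask whether its constancy already suffices. We know of no counterexample in the literature.

We show that the answer to both questions is negative. In the K\"ahler case we let an $(n-1)$-dimensional complex ball vary over the upper half-plane. The variation is governed by a holomorphic map into a polydisc. If this map is an isometry up to a factor, the total space carries an explicit complete K\"ahler--Einstein metric (see proposition \ref{prop:KE}) with
\[
\eps_m=\left(m-\frac12\right)\prod_{\nu=1}^{n-1}\left(m-\frac{\nu}{n}\right)\qquad\text{for all real } m>1-\frac1n
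\]
(see theorem \ref{thm:eps}). This formula does not involve the map. The curvature tensor, however, contains its second fundamental form, and Mok \cite{Mok12} has found such isometries that are not totally geodesic. In the real case we replace holomorphic maps by harmonic ones. The results are the following:
\begin{itemize}
\item[i)] For every $n\geq4$ there is a contractible bounded domain in $\C^n$ whose complete K\"ahler--Einstein metric is regular and nowhere locally homogeneous (see theorem \ref{thm:main}). If $r\geq2$ and $n\geq2r+2$, there is a $(2r-3)$-parameter family of pairwise non-isometric examples (see theorem \ref{thm:moduli}).
\item[ii)] For every $n\geq7$ there is a complete Einstein metric on $\R^n$ with $|R|$ constant that is not locally homogeneous (see theorem \ref{thm:seven}).
\item[iii)] For every $n\geq12$ there is such a metric all of whose scalar curvature invariants of weight at most $6$ are constant (see theorem \ref{thm:twelve}).
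\end{itemize}
All these manifolds are noncompact and have negative scalar curvature. We do not decide the question for compact manifolds, nor in complex dimensions $2$ and $3$.

Apart from Mok's maps, we use three known devices. Our domains are Siegel domains of the third kind in the sense of Piatetski-Shapiro \cite{PS69}. Their reproducing kernels are computed by the Fourier method for tube and Siegel domains (cf.\ \cite{Gin64}). The real metrics combine the dimensional reduction of the Ricci tensor along an abelian group (cf.\ \cite{Lot10}) with the one-dimensional extension familiar from Einstein solvmanifolds \cite{Heb98}.

Section \ref{sec:2} introduces the domains and their metrics. We determine the $\eps$-function in section \ref{sec:3} and the curvature tensor in section \ref{sec:4}, where i) is proved. Section \ref{sec:5} contains the real construction.

\section{The domains $M_Z$}\label{sec:2}\noindent
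Let $\HH$ be the upper half-plane with coordinate $\tau$, put $y=\im\tau$, and let $g_\HH=|d\tau|^2/y^2$. For a holomorphic map
\[
Z=(z_1,\ldots,z_N):\HH\to\HH^N
\]
we write
\[
y_j:=\im z_j,\qquad P:=y_1\cdots y_N,\qquad e_j:=\frac{y^2|z_j'|^2}{y_j^2},
\]
so that $z_j^*g_\HH=e_j\,g_\HH$. We call $Z$ \emph{admissible of degree $r$} if $e_1+\ldots+e_N$ equals the constant $r$. Since $-\partial_\tau\partial_{\bar\tau}\log y_j=e_j/4y^2$, this is equivalent to the condition that
\begin{equation}\label{eq:adm}
\log\left(P/y^r\right)\ \text{ is harmonic.}
\end{equation}
Admissible maps can be juxtaposed, and their degrees add up. A constant map has degree $0$ and the identity has degree $1$.

\begin{exa}[Mok \cite{Mok12}]\label{exa:mok}
Let $\ell$ be a geodesic of $\HH$. Choose an automorphism $\psi$ of $\HH$ that maps $\ell$ to the imaginary axis, and put $\theta=\arg\psi(\tau)\in(0,\pi)$. This is a strictly monotone function of the signed distance from $\ell$. The map
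\[
(z_1,z_2)=\left(\sqrt{\psi},\,i\sqrt{\psi}\right)
\]
takes values in $\HH^2$ and satisfies
\[
e_1=\frac{\sin^2\theta}{4\sin^2(\theta/2)}=\cos^2\frac\theta2,\qquad
e_2=\frac{\sin^2\theta}{4\cos^2(\theta/2)}=\sin^2\frac\theta2.
\]
It is therefore admissible of degree $1$. We call it a \emph{square root pair with axis $\ell$}.
\end{exa}

Fix an admissible map $Z$ of degree $r$ and set
\[
n:=N+2,\qquad a:=r+2.
\]
We define a domain in $\C^n$ and a function on it by
\begin{gather*}
M_Z:=\Big\{(\tau,v,w)\in\HH\times\C^N\times\C\ \Big|\ \delta:=\im w-\sum_j\frac{(\im v_j)^2}{y_j}>0\Big\},\\
\Phi:=-2\log y-\log P-n\log\delta.
\end{gather*}
The coordinates $(\tau,v,\re w,\log\delta)$ show that $M_Z$ is diffeomorphic to $\R^{2n}$. For $Z=(\tau,\ldots,\tau)$ we obtain the tube over the Lorentz cone, that is, the symmetric domain of type $\mathrm{IV}_n$.

Let $g$ be the Levi form of $\Phi$. The Levi form of $(\im v_j)^2/y_j$ is $|\vartheta_j|^2/2y_j$, where
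\[
\vartheta_j:=dv_j-\frac{\im v_j}{y_j}\,dz_j.
\]
Together with \eqref{eq:adm} this gives
\begin{equation}\label{eq:metric}
g=\frac{a\,|d\tau|^2}{4y^2}+\frac n\delta\sum_j\frac{|\vartheta_j|^2}{2y_j}+\frac{n\,|\partial\delta|^2}{\delta^2}.
\end{equation}

\begin{prop}\label{prop:KE}
The form $g$ is a complete K\"ahler--Einstein metric on $M_Z$, and
\begin{equation}\label{eq:MA}
\det\left(\Phi_{k\bar l}\right)=\frac{a\,n^{n-1}}{2^{n+2}}\,e^{\Phi}.
\end{equation}
The projection $\tau:M_Z\to\left(\HH,\frac a4g_\HH\right)$ is a Riemannian submersion whose fibres are the orbits of a group of isometries.
\end{prop}
\begin{proof}
The coframe $(d\tau,\vartheta_j,2i\,\partial\delta)$ arises from $(d\tau,dv_j,dw)$ by a unipotent triangular matrix. Hence \eqref{eq:metric} is positive definite and has determinant \eqref{eq:MA}, which is the Einstein equation. It also follows from \eqref{eq:metric} that $\tau$ is a Riemannian submersion.

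Consider a curve of finite length, parametrized by arc length. Along it $\tau$ stays in a compact subset of $\HH$, so $y_j$, $1/y_j$ and $\dot z_j$ are bounded. The last term of \eqref{eq:metric} bounds $\log\delta$. The middle term then gives $|\dot v_j|\leq C(1+|v_j|)$, so $v$ and $\dot v$ are bounded. Using the last term once more, we see that $\dot w$ is bounded. The curve thus stays in a compact subset of $M_Z$, and $g$ is complete.

For $p,q\in\R^N$ and $c\in\R$ the map
\[
v_j\mapsto v_j+p_jz_j+q_j,\qquad w\mapsto w+c+\sum_j\left(2p_jv_j+p_j^2z_j\right)
\]
preserves $\tau$ and $\delta$. The map $(v,w)\mapsto(\lambda v,\lambda^2w)$, $\lambda>0$, multiplies $\delta$ by a constant. These isometries generate a group that is transitive on each fibre.
\end{proof}

\section{The $\eps$-function}\label{sec:3}\noindent
Fix a real number $m>1-\frac1n$ and put
\[
\alpha:=a\left(m-\tfrac12\right)-1>-1,\qquad\beta:=n(m-1)>-1.
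\]
In view of \eqref{eq:MA}, we have to study the Hilbert space $\mathcal A$ of holomorphic functions on $M_Z$ that are square integrable with respect to Lebesgue measure and the weight
\[
e^{(1-m)\Phi}=y^{2m-2}P^{m-1}\delta^\beta.
\]
Write $(v,w)=x+i\eta$ with $x,\eta\in\R^{N+1}$. Neither the domain nor the weight depends on $x$. We denote by $\hat f(\tau,k,\eta)$ the unitary Fourier transform of $f$ in $x$, where $k=(\xi,\lambda)\in\R^N\times\R$. Let
\[
W_k(\tau):=\int_{\delta>0}e^{-2k\cdot\eta}\,e^{(1-m)\Phi}\,d\eta.
\]
This integral is infinite for $\lambda\leq0$. For $\lambda>0$ we use $\delta$ and $\im v_j$ as variables. A gamma integral and $N$ Gaussian integrals yield
\begin{equation}\label{eq:W}
W_k=\frac{\Gamma(\beta+1)}{(2\lambda)^{\beta+1}}\left(\frac{\pi}{2\lambda}\right)^{N/2}y^{2m-2}\,P^{m-\frac12}\,\exp\Big(\sum_j\frac{\xi_j^2y_j}{2\lambda}\Big).
\end{equation}

\begin{lem}\label{lem:fourier}
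The relation $\hat f=e^{-k\cdot\eta}G_k(\tau)$, with $G_k=0$ for $\lambda\leq0$, identifies $\mathcal A$ isometrically with the space of measurable families $(G_k)_{\lambda>0}$ of holomorphic functions on $\HH$ such that
\[
\int_{\lambda>0}\int_\HH|G_k|^2\,W_k\ dk<\infty.
\]
\end{lem}
\begin{proof}
By Plancherel's theorem $f\mapsto\hat f$ is unitary on the weighted $L^2$-space. An element $f$ of this space is holomorphic if and only if it solves the Cauchy--Riemann equations weakly. After the Fourier transform these read
\[
\partial_{\bar\tau}\hat f=0,\qquad\partial_\eta\hat f=-k\hat f.
\]
We test them against products of a test function in $k$ and a member of a countable dense family of test functions in $(\tau,\eta)$. This shows that they hold weakly if and only if they hold weakly in $(\tau,\eta)$ for almost every fixed $k$. For fixed $\tau$ the set $\{\eta\mid\delta>0\}$ is convex. The solutions are therefore the functions $e^{-k\cdot\eta}G_k(\tau)$ with $G_k$ holomorphic. Integration over $\eta$ gives the norm, and forces $G_k=0$ for almost every $k$ with $\lambda\leq0$.
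\end{proof}

The functions $y_j$ are harmonic. By \eqref{eq:adm} and \eqref{eq:W}, so is $\log(W_k/y^\alpha)$. Consequently $W_k=y^\alpha|E_k|^2$ for a holomorphic function $E_k$ without zeros, which can be chosen to depend continuously on $k$. Multiplication by $E_k$ reduces the weight $W_k$ to the weight $y^\alpha$, whose reproducing kernel on the diagonal is $(\alpha+1)/4\pi y^{\alpha+2}$. The reproducing kernel $K_k$ for the weight $W_k$ thus satisfies
\[
K_k(\tau,\tau)=\frac{\alpha+1}{4\pi y^2\,W_k(\tau)}.
\]
We insert \eqref{eq:W} and use
\[
\int_\R\exp\Big(-2\xi_j\eta_j-\frac{\xi_j^2y_j}{2\lambda}\Big)d\xi_j=\sqrt{\frac{2\pi\lambda}{y_j}}\,\exp\Big(\frac{2\lambda\eta_j^2}{y_j}\Big)
\]
to compute
\begin{align}
K&:=\frac1{(2\pi)^{n-1}}\int_{\lambda>0}e^{-2k\cdot\eta}K_k(\tau,\tau)\,dk\notag\\
&=\frac{\alpha+1}{2\,(2\pi)^{n}\,\Gamma(\beta+1)\,y^{2m}P^m}\int_0^\infty(2\lambda)^{\beta+N+1}e^{-2\lambda\delta}\,d\lambda\notag\\
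&=\frac{\alpha+1}{4\,(2\pi)^n}\,\frac{\Gamma(nm)}{\Gamma(nm-n+1)}\,e^{m\Phi}.\label{eq:K}
\end{align}

\begin{lem}\label{lem:eval}
For every $p\in M_Z$, the evaluation $f\mapsto f(p)$ has squared norm $K(p)$ on $\mathcal A$.
\end{lem}
\begin{proof}
For $f\in\mathcal A$ and $p=(\tau,x+i\eta)$ consider
\[
I(p)=(2\pi)^{-\frac{n-1}2}\int_{\lambda>0}e^{ik\cdot(x+i\eta)}G_k(\tau)\,dk.
\]
We have $|G_k(\tau)|^2\leq K_k(\tau,\tau)\int_\HH|G_k|^2W_k$. By the Cauchy--Schwarz inequality, the same expression with the integrand replaced by its modulus is at most $K(p)^{1/2}\|f\|$. This bound is locally uniform and the integrand is holomorphic in $p$, so $I$ is holomorphic. Fourier inversion gives $I=f$ almost everywhere, hence everywhere. Thus $|f(p)|^2\leq K(p)\|f\|^2$. For fixed $p$, the family
\[
G_k=(2\pi)^{-\frac{n-1}2}e^{-ik\cdot(x-i\eta)}K_k(\,\cdot\,,\tau)
\]
defines by lemma \ref{lem:fourier} an element $f\in\mathcal A$ with $\|f\|^2=f(p)=K(p)$.
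\end{proof}

The measure $\omega^n/n!$ is $\pi^{-n}\det(\Phi_{k\bar l})$ times Lebesgue measure. By \eqref{eq:MA} and lemma \ref{lem:eval},
\[
\eps_m=\frac{2^{n+2}\pi^n}{a\,n^{n-1}}\,e^{-m\Phi}K.
\]
Substituting \eqref{eq:K}, we arrive at

\begin{thm}\label{thm:eps}
For every admissible map $Z$ and every real number $m>1-\frac1n$, the $\eps$-function of $(M_Z,g)$ is the positive constant
\[
\eps_m=\left(m-\frac12\right)\prod_{\nu=1}^{n-1}\left(m-\frac\nu n\right).
\]
In particular, $g$ is regular and has the same $\eps$-function as the symmetric domain of type $\mathrm{IV}_n$.
\end{thm}\noindent
All integers $m\geq1$ are covered. Moreover, since $m$ is real, regularity for large $m$ does not depend on the normalization of $g$.

\section{The curvature tensor}\label{sec:4}\noindent
On a Riemannian manifold with orthonormal frame $(b_i)$ we consider the symmetric tensor
\[
\Rc(X,Y):=\sum_{i,j,k}R(X,b_i,b_j,b_k)\,R(Y,b_i,b_j,b_k).
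\]
Its trace is $|R|^2$, and its eigenvalues are constant if the metric is locally homogeneous. On a K\"ahler manifold $\Rc$ is, up to a universal positive factor, the Hermitian form whose components in a unitary frame are
\[
Q_{p\bar q}:=\sum_{j,k,l}R_{p\bar jk\bar l}\,\overline{R_{q\bar jk\bar l}}.
\]
We determine $Q$ for $M_Z$. By proposition \ref{prop:KE} it suffices to do so at a point $p_0=(\tau_0,0,i)$.

We begin with a change of coordinates. Let $\zeta$ be a biholomorphism from $\HH$ to the unit disc with $\zeta(\tau_0)=0$. Replacing $z_j$ by $(z_j-\re z_j(\tau_0))/y_j(\tau_0)$ and $v_j$ by $v_j/\sqrt{y_j(\tau_0)}$, we may assume $z_j(\tau_0)=i$. Define $f_j$, $u_j$ and $\chi$ by
\[
z_j=i\,\frac{1-f_j}{1+f_j},\qquad v_j=\frac{\sqrt2\,i\,u_j}{1+f_j},\qquad1+2\chi=-iw-\sum_j\frac{u_j^2}{1+f_j}.
\]
Then $|f_j|<1$, $f_j(\tau_0)=0$, and $(\zeta,u,\chi)$ are global holomorphic coordinates centred at $p_0$. The identities
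\[
y_j=\frac{1-|f_j|^2}{|1+f_j|^2},\qquad\frac{1+\bar f_j}{1+f_j}=\bar f_j+\frac{1-|f_j|^2}{1+f_j}
\]
lead to
\begin{equation}\label{eq:delta}
\delta=1+\chi+\bar\chi-\sum_j\frac{|u_j|^2+\re\left(\bar f_ju_j^2\right)}{1-|f_j|^2}.
\end{equation}
The $j$-th summand is at least $|u_j|^2/2$, and the set $\{1+\chi+\bar\chi>|u|^2/2\}$ is biholomorphic to a ball. This proves

\begin{lem}\label{lem:bounded}
$M_Z$ is biholomorphic to a bounded domain in $\C^n$.
\end{lem}

Next we expand
\[
f_j=t_j\zeta+\tfrac12s_j\zeta^2+\ldots,\qquad|t_j|^2=e_j(\tau_0).
\]
By \eqref{eq:adm} the function $\sum_j\log(1-|f_j|^2)-r\log(1-|\zeta|^2)$ is harmonic. Its Taylor series contains no pure powers of $\zeta$ or $\bar\zeta$, so it vanishes. The coefficients of $\zeta\bar\zeta$, $\zeta^2\bar\zeta$ and $\zeta^2\bar\zeta^2$ give
\begin{equation}\label{eq:gauss}
\sum_je_j=r,\qquad\sum_js_j\bar t_j=0,\qquad\sum_j\left(|s_j|^2+2e_j^2\right)=2r.
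\end{equation}
These relations apply in particular to a single square root pair. There they yield $e_1|s_1|^2=e_2|s_2|^2$ and $|s_1|^2+|s_2|^2=4e_1e_2$. Hence
\begin{equation}\label{eq:sroot}
|s_j|^2=4e_j(1-e_j)^2\qquad\text{if $z_j$ belongs to a square root pair.}
\end{equation}

Up to a pluriharmonic function, $\Phi=-a\log(1-|\zeta|^2)-n\log\delta$. Put $t(u)=\sum_j\bar t_ju_j^2$ and $s(u)=\sum_j\bar s_ju_j^2$. From \eqref{eq:delta} we read off the terms of bidegree $(1,1)$, $(2,1)$ and $(2,2)$:
\begin{align*}
\Phi^{1,1}&=a|\zeta|^2+n\left(|u|^2+|\chi|^2\right),\\
\Phi^{2,1}&=n\left(\tfrac12\,t(u)\,\bar\zeta-\chi|u|^2-\chi|\chi|^2\right),\\
\Phi^{2,2}&=\tfrac a2|\zeta|^4+n\Big(\tfrac12|u|^4+2|u|^2|\chi|^2+\tfrac32|\chi|^4+|\zeta|^2\sum_je_j|u_j|^2\\
&\hspace{3cm}+\tfrac12\re\left(s(u)\bar\zeta^2\right)-\re\left(t(u)\bar\zeta\bar\chi\right)\Big).
\end{align*}
Recall that $-R_{i\bar jk\bar l}=\Phi_{i\bar jk\bar l}-\sum_{p,q}\Phi^{p\bar q}\Phi_{ik\bar q}\Phi_{p\bar j\bar l}$. The components of $-R$ at $p_0$ are therefore the fourth derivatives of the polynomial
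\[
\Phi^{2,2}-\frac{n^2}{4a}|t(u)|^2-n|\chi|^2|u|^2-n|\chi|^4.
\]
We pass to the unitary coordinates $\sqrt a\,\zeta$, $\sqrt n\,u_j$, $\sqrt n\,\chi$ and label them by $0$, $j$, $\infty$. If all four indices lie in $\{1,\ldots,N,\infty\}$, then, with $t_\infty:=0$,
\[
-R_{i\bar jk\bar l}=\frac1n\left(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}\right)-\frac1a\,\delta_{ik}\delta_{jl}\,\bar t_i\,t_j.
\]
Up to the K\"ahler symmetries, the remaining non-zero components are
\[
-R_{0\bar00\bar0}=\frac2a,\qquad-R_{0\bar0j\bar j}=\frac{e_j}a,\qquad-R_{j\bar0j\bar0}=\frac{\bar s_j}a,\qquad R_{j\bar0j\bar\infty}=\frac{\bar t_j}{\sqrt{an}},
\]
where $1\leq j\leq N$. The isometries $u_j\mapsto-u_j$ show that the only possible off-diagonal entries of $Q$ are $Q_{0\bar\infty}$ and its conjugate. This entry is a multiple of $\sum_js_j\bar t_j$ and vanishes. Adding up squares and using \eqref{eq:gauss}, we obtain

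\begin{prop}\label{prop:Q}
The eigenvalues of $Q$ are
\begin{gather*}
Q_{0\bar0}=\frac2a+\frac r{an},\qquad Q_{\infty\bar\infty}=\frac2n+\frac r{an},\\
Q_{j\bar j}=\frac2n-\frac{2e_j}{an}+\frac{re_j+2e_j^2+|s_j|^2}{a^2},\qquad1\leq j\leq N.
\end{gather*}
Their sum is the constant $3-\frac2n$.
\end{prop}\noindent
This provides a check on theorem \ref{thm:eps}. For our metrics the formula of \cite{Lu00,Eng00} reads $a_2=\frac1{24}(\tr Q-4n+3n^2)$, which is indeed the coefficient of $m^{n-2}$ in $\eps_m$.

Suppose that $z_j$ belongs to a square root pair. By \eqref{eq:sroot}, $Q_{j\bar j}$ is a polynomial of degree three in $e_j$, and by example \ref{exa:mok} the function $e_j$ is not constant on any open set. Hence no open subset of $M_Z$ is locally homogeneous. We apply this to
\[
Z=\left(\sqrt\tau,\,i\sqrt\tau,\,i,\ldots,i\right).
\]
Proposition \ref{prop:KE}, theorem \ref{thm:eps} and lemma \ref{lem:bounded} now give our main result.

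\begin{thm}\label{thm:main}
For every $n\geq4$ there exists a contractible bounded domain in $\C^n$ with a complete K\"ahler--Einstein metric that is regular, but not locally homogeneous on any open subset, even as a Riemannian metric.
\end{thm}

Several square root pairs produce moduli. Let $r\geq2$ and $n\geq2r+2$. For a set $L$ of $r$ distinct geodesics of $\HH$, let $M_L$ be the $n$-dimensional domain defined by one square root pair for each axis $\ell\in L$, together with $n-2r-2$ constant maps.

\begin{thm}\label{thm:moduli}
If $M_L$ and $M_{L'}$ are isometric, then an isometry of $\HH$ maps $L$ to $L'$. In particular, there is a $(2r-3)$-parameter family of pairwise non-isometric metrics as in theorem \ref{thm:main}, all with the same Einstein constant and the same $\eps$-function.
\end{thm}
\begin{proof}
Let $F:M_L\to M_{L'}$ be an isometry. By proposition \ref{prop:Q} the characteristic polynomial of $Q$ splits into linear factors over the ring of real-analytic functions, which is an integral domain. Hence $F^*$ maps the non-constant eigenvalues of $M_{L'}$ to those of $M_L$. Each of these is a non-constant analytic function of the signed distance of $\tau$ from one of the axes, and each axis occurs.

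The signed distances from two distinct geodesics have independent differentials on a dense open subset of $\HH$. On a dense open subset of $M_L$, the common kernel of the differentials of the eigenvalues is therefore the tangent space of the fibre of $\tau$. The fibres are connected, so $F$ permutes them, and it induces an isometry of $\HH$ by proposition \ref{prop:KE}.

Finally, a non-constant function of the signed distance from $\ell$ determines $\ell$. Indeed, it is invariant under the translations along $\ell$, and every larger connected group of isometries is transitive on $\HH$. This proves the first claim. The second follows because the sets $L$ depend on $2r$ parameters and the isometry group of $\HH$ has dimension $3$.
\end{proof}

\section{Einstein metrics with constant curvature invariants}\label{sec:5}\noindent
From now on dimensions are real. We identify $\HH$ with the space of positive definite $2\times2$-matrices of determinant one via
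\[
h(x+iy):=\frac1y\begin{pmatrix}1&x\\x&x^2+y^2\end{pmatrix},\qquad\tr\left(\tfrac12h^{-1}dh\right)^2=\tfrac12\,g_\HH.
\]
Let $(B,g_B)$ be the $d$-dimensional hyperbolic space of curvature $-1$. Let $\varphi_1,\ldots,\varphi_p:B\to\HH$ be harmonic maps such that
\begin{equation}\label{eq:iso}
\sum_j\varphi_j^*g_\HH=r\,g_B
\end{equation}
for a constant $r$. Choose $N\geq2p$ and put
\[
H:=e^{2\kappa t}\left(h(\varphi_1)\oplus\ldots\oplus h(\varphi_p)\oplus\mathrm{Id}_{N-2p}\right),\qquad N\kappa^2=d-1+\frac r2.
\]
We study the metric
\begin{equation}\label{eq:real}
g=g_B+dt^2+H(du,du)\qquad\text{on }\ B\times\R\times\R^N.
\end{equation}
It is complete, since a curve of finite length projects into a compact subset of $B\times\R$, over which $g$ is uniformly equivalent to a product metric.

Let $X,Y$ be tangent to $B\times\R$ and $U,V,W$ tangent to $\R^N$. Indices $A,C$ refer to an orthonormal frame $(b_A)$ of $B\times\R$, and indices $k,l$ to an orthonormal frame of $B$. The endomorphisms $T_X:=\frac12H^{-1}\partial_XH$ are self-adjoint, and $D_X:=\partial_X+T_X$ is a metric connection on the trivial bundle with fibre $\R^N$. For constant $U,V$ the Koszul formula gives
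\begin{equation}\label{eq:LC}
\nabla_XU=\nabla_UX=T_XU,\qquad\nabla_UV=-\sum_A\langle T_AU,V\rangle\,b_A,
\end{equation}
and the slices $u=\mathrm{const}$ are totally geodesic. By the Maurer--Cartan equation for $H^{-1}dH$, the tensor $S_{XY}:=(D_XT)_Y$ is symmetric in $X,Y$, and
\begin{align*}
R(X,Y)U&=-[T_X,T_Y]U,\\
R(X,U)Y&=\left(S_{XY}+T_YT_X\right)U,\\
R(U,V)W&=\sum_A\left(\langle T_AU,W\rangle T_AV-\langle T_AV,W\rangle T_AU\right).
\end{align*}
Components with an odd number of arguments in $\R^N$ vanish. We have $T_{\partial_t}=\kappa$ and $S_{\partial_tX}=0$. Along $B$, the $j$-th blocks of $T$ and $S$ are traceless and represent $d\varphi_j$ and $\nabla d\varphi_j$, because $D$ induces the canonical connection of the symmetric space $\HH$. In particular $\sum_kS_{kk}=0$, and $\tr(T_kT_l)=\frac r2\delta_{kl}$ by \eqref{eq:iso}. Contraction of the curvature formulas yields
\begin{align*}
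\Ric(X,Y)&=\Ric^{B\times\R}(X,Y)-\tr\left(S_{XY}+T_XT_Y\right),\\
\Ric(U)&=-\sum_A\left(S_{AA}+(\tr T_A)\,T_A\right)U,
\end{align*}
and we conclude

\begin{prop}
The metric \eqref{eq:real} is complete and satisfies $\Ric=-N\kappa^2g$.
\end{prop}

The same formulas give $\Rc(X,U)=0$ and
\begin{align*}
\Rc(X,X)&=\Rc^{B\times\R}(X,X)+\sum_A\left(2\,|S_{XA}+T_AT_X|^2+|[T_X,T_A]|^2\right),\\
\Rc|_{\R^N}&=2\sum_{A,C}\Big(\tr(T_AT_C)\,T_AT_C+S_{AC}^2+S_{AC}T_AT_C+T_AT_CS_{AC}-[T_A,T_C]^2\Big).
\end{align*}
We evaluate them blockwise. For the $j$-th block put
\[
\gamma:=\tfrac14\varphi_j^*g_\HH,\qquad c:=\tr\gamma,\qquad\sigma(X,Y):=\sum_k\tr\left(S_{Xk}S_{Yk}\right),
\]
the last trace being taken over that block. There $T_kT_l=\gamma_{kl}+\omega_{kl}J$, where $J$ is a rotation by $\pi/2$ and $\omega_{kl}$ is skew-symmetric with $\sum_l\omega_{kl}\omega_{k'l}=(c\gamma-\gamma^2)_{kk'}$. Moreover, a product of three traceless self-adjoint $2\times2$-matrices has trace zero. This leads to

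\begin{lem}\label{lem:real}
The tensor $\Rc$ is block diagonal with respect to $TB$, $\R\partial_t$ and the blocks of $H$. It is a constant scalar on $\R\partial_t$ and on $\R^{N-2p}$, and
\begin{align*}
\Rc|_{TB}&=\left(2(d-1)+r\kappa^2\right)g_B+\sum_j\left(2\sigma+12\,c\gamma-8\gamma^2\right),\\
\Rc|_{j\text{-th block}}&=2N\kappa^4+rc+\tr\sigma+8\left(c^2-|\gamma|^2\right)+4\sum_{k,l}\gamma_{kl}S_{kl}.
\end{align*}
\end{lem}\noindent
For the first two assertions, note that $\Rc(\partial_t,X)=\kappa\,X\big(\sum_k\tr T_k^2\big)=0$ for $X\in TB$, that $\Rc(\partial_t,\partial_t)=2\kappa^2\sum_A\tr T_A^2$, and that $\Rc=2N\kappa^4$ on $\R^{N-2p}$.

\subsection{The case $d=2$}
Let $B=\HH$ and let $(\varphi_1,\varphi_2)$ be a square root pair. Holomorphic maps are harmonic, and \eqref{eq:iso} holds with $r=1$. In the notation of section \ref{sec:4} we have $|\nabla d\varphi_j|^2=|s_j|^2$, hence
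\[
\gamma=\frac{e_j}4\,g_B,\qquad c=\frac{e_j}2,\qquad\sigma=\frac{|s_j|^2}4\,g_B.
\]
Lemma \ref{lem:real} and \eqref{eq:gauss} give
\[
\Rc|_{TB}=\left(3+\kappa^2\right)g_B,\qquad\Rc|_{j\text{-th block}}=2N\kappa^4+\tfrac12\left(e_j+2e_j^2+|s_j|^2\right).
\]
By \eqref{eq:gauss} the trace of $\Rc$ is constant. By \eqref{eq:sroot} its eigenvalues are not. Since $N\geq4$ is arbitrary, we have proved

\begin{thm}\label{thm:seven}
For every $n\geq7$ there exists a complete Einstein metric on $\R^n$ whose curvature tensor has constant length and which is not locally homogeneous.
\end{thm}

\subsection{The case $d=3$}
Let $B=\{(x_1,x_2,y)\mid y>0\}$ with orthonormal frame $b_0=y\partial_y$, $b_1=y\partial_{x_1}$, $b_2=y\partial_{x_2}$ and dual frame $\theta_0,\theta_1,\theta_2$. We set
\[
\varphi_1:=\sqrt2\,x_1+iy,\qquad\varphi_2:=\sqrt2\,x_2+iy.
\]
This pair parametrizes a known homogeneous minimal hypersurface of $\HH\times\HH$ (cf.\ \cite{GMY24}). It is equivariant under the horizontal translations and the dilations of $B$, which generate a transitive group. For $j=1,2$ we have
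\[
\varphi_j^*g_\HH=\theta_0^2+2\theta_j^2,\qquad\nabla d\varphi_j=\pm\left(\theta_1^2-\theta_2^2\right)d\varphi_j(b_0).
\]
Thus both maps are harmonic, and the two pull-backs add up to $2g_B$. On each of the two blocks $c=\frac34$ and $\sigma=\frac12(\theta_1^2+\theta_2^2)$, so that
\[
\sum_{j=1,2}\left(2\sigma+12\,c\gamma-8\gamma^2\right)=\tfrac92\,g_B-\theta_0^2.
\]
Now let $\iota$ be the inversion in the unit sphere, an isometry of $B$, and add the second pair
\[
\varphi_3:=\varphi_1\circ\iota,\qquad\varphi_4:=\varphi_2\circ\iota.
\]
Then \eqref{eq:iso} holds with $r=4$, and \eqref{eq:real} is defined for every $N\geq8$. By equivariance, $\Rc$ has constant eigenvalues on each block of $H$. On $TB$ it differs from a constant multiple of $g_B$ by $-\theta_0^2-(\iota^*\theta_0)^2$. Consequently,
\begin{equation}\label{eq:angle}
|\Rc|^2=\mathrm{const}+2\,\langle\theta_0,\iota^*\theta_0\rangle^2,\qquad\langle\theta_0,\iota^*\theta_0\rangle=1-\frac{2y^2}{x_1^2+x_2^2+y^2}.
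\end{equation}

A \emph{scalar curvature invariant of weight $q$} is a linear combination of complete contractions of tensors $\nabla^{q_1}R\otimes\ldots\otimes\nabla^{q_s}R$ with $\sum_i(q_i+2)=q$. For instance, $|R|^2$, $|\nabla R|^2$ and $|\Rc|^2$ have weights $4$, $6$ and $8$.

\begin{thm}\label{thm:twelve}
For every $n\geq12$ there exists a complete Einstein metric on $\R^n$ which is not locally homogeneous and all of whose scalar curvature invariants of weight at most $6$ are constant.
\end{thm}
\begin{proof}
We take the metric just constructed, with $N=n-4$. By \eqref{eq:angle} it is not locally homogeneous.

In the rest of the proof $T$ denotes the restriction of $T$ to $B$. A \emph{word} is a composition of endomorphisms $D^iT$, and we give $D^iT$ the weight $i+1$. By \eqref{eq:LC}, the curvature formulas and induction, $\nabla^qR$ is a linear combination, with constant coefficients, of tensor products of $g_B$, $dt$ and forms $\langle\mathsf w\,\cdot\,,\cdot\,\rangle$ on $\R^N$. Here the $\mathsf w$ are possibly empty words of total weight at most $q+2$. An invariant of weight at most $6$ is therefore a linear combination of complete contractions over $B$ of products of traces $\tr\mathsf w$, of total weight at most $6$.

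The traces of the non-empty words of weight at most $3$ are
\begin{gather*}
\tr T=0,\qquad\tr DT=0,\qquad\tr D^2T=0,\qquad\tr(T_XT_Y)=\tfrac r2\,g_B(X,Y),\\
\tr(T_XT_YT_{Y'})=0,\qquad\tr(S_{XY}T_{Y'})=0.
\end{gather*}
The last one vanishes because it is symmetric in $X,Y$ and, by differentiation of the fourth identity, skew-symmetric in $Y,Y'$. A product of total weight at most $6$ contains at most one trace of weight greater than $3$. Hence our invariant is a constant plus a linear combination of complete contractions of single traces of non-empty words. Such a trace is the sum of a contribution of $(\varphi_1,\varphi_2)$ and a contribution of $(\varphi_3,\varphi_4)$. Each contribution is a tensor on $B$ that is invariant under a transitive group of isometries, so its complete contractions are constant.
\end{proof}

The volume of the geodesic ball of radius $\varrho$ has an expansion in which the coefficient of $\varrho^{n+q}$ is a scalar curvature invariant of weight $q$, and vanishes for odd $q$ (see \cite{GV79}). We deduce

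\begin{cor}
For the metrics of theorem \ref{thm:twelve}, the volumes of any two geodesic balls of radius $\varrho$ with fixed centres differ by $O(\varrho^{n+8})$ as $\varrho\to0$.
\end{cor}

\begin{thebibliography}{GMY24}

\bibitem[Ber74]{Ber74} F.~A.~Berezin, \emph{Quantization}, Math. USSR Izv. \textbf{8} (1974), 1109--1165.

\bibitem[BFT16]{BFT16} E.~Bi, Z.~Feng and Z.~Tu, \emph{Balanced metrics on the Fock--Bargmann--Hartogs domains}, Ann. Global Anal. Geom. \textbf{49} (2016), 349--359.

\bibitem[CGR90]{CGR90} M.~Cahen, S.~Gutt and J.~Rawnsley, \emph{Quantization of K\"ahler manifolds I: Geometric interpretation of Berezin's quantization}, J. Geom. Phys. \textbf{7} (1990), 45--62.

\bibitem[CL18]{CL18} F.~Cannas Aghedu and A.~Loi, \emph{The Simanca metric admits a regular quantization}, arXiv:1809.04431.

\bibitem[CZ24]{CZ24} S.~Cristofori and M.~Zedda, \emph{On the third coefficient in the TYCZ-expansion of the epsilon function of K\"ahler--Einstein manifolds}, arXiv:2409.11137.

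\bibitem[Eng00]{Eng00} M.~Engli\v{s}, \emph{The asymptotics of a Laplace integral on a K\"ahler manifold}, J. Reine Angew. Math. \textbf{528} (2000), 1--39.

\bibitem[Fen19]{Fen19} Z.~Feng, \emph{The regular quantizations of certain holomorphic bundles}, arXiv:1909.12629.

\bibitem[GMY24]{GMY24} D.~Gao, H.~Ma and Z.~Yao, \emph{On hypersurfaces of $\HH^2\times\HH^2$}, Sci. China Math. \textbf{67} (2024).

\bibitem[Gin64]{Gin64} S.~G.~Gindikin, \emph{Analysis in homogeneous domains}, Russian Math. Surveys \textbf{19} (1964), no.~4, 1--89.

\bibitem[GV79]{GV79} A.~Gray and L.~Vanhecke, \emph{Riemannian geometry as determined by the volumes of small geodesic balls}, Acta Math. \textbf{142} (1979), 157--198.

\bibitem[Heb98]{Heb98} J.~Heber, \emph{Noncompact homogeneous Einstein spaces}, Invent. Math. \textbf{133} (1998), 279--352.

\bibitem[LM12]{LM12} A.~Loi and R.~Mossa, \emph{Berezin quantization of homogeneous bounded domains}, Geom. Dedicata \textbf{161} (2012), 119--128.

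\bibitem[Lot10]{Lot10} J.~Lott, \emph{Dimensional reduction and the long-time behavior of Ricci flow}, Comment. Math. Helv. \textbf{85} (2010), 485--534.

\bibitem[Lu00]{Lu00} Z.~Lu, \emph{On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch}, Amer. J. Math. \textbf{122} (2000), 235--273.

\bibitem[Mok12]{Mok12} N.~Mok, \emph{Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric}, J. Eur. Math. Soc. \textbf{14} (2012), 1617--1656.

\bibitem[PS69]{PS69} I.~I.~Piatetski-Shapiro, \emph{Automorphic functions and the geometry of classical domains}, Gordon and Breach, New York, 1969.

\bibitem[PTV96]{PTV96} F.~Pr\"ufer, F.~Tricerri and L.~Vanhecke, \emph{Curvature invariants, differential operators and local homogeneity}, Trans. Amer. Math. Soc. \textbf{348} (1996), 4643--4652.

\bibitem[Raw77]{Raw77} J.~Rawnsley, \emph{Coherent states and K\"ahler manifolds}, Quart. J. Math. Oxford \textbf{28} (1977), 403--415.

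\end{thebibliography}
\end{document}
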